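\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\setZ}{\mathbb Z}
\newcommand{\setR}{\mathbb R}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem*{Lem}{Lemma}

\begin{document}

\title{Small gaps between Beurling integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruzsa's theorem that an almost full set of primes and
one non-integer generate a semigroup with arbitrarily small gaps.
\end{abstract}

\maketitle

\section{Introduction}

Take a set $G$ of real numbers exceeding $1$, with finitely many below any bound,
and list all products of its elements, with multiplicity, as
$1=b_0<b_1\leq b_2\leq\ldots$. This sequence $B$ is the system of Beurling integers
generated by $G$. It is \emph{lacunary} if $\inf (b_{i+1}-b_i)>0$.

Lagarias \cite{lagarias} determined the systems of ordinary integers whose gaps lie
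between two positive constants: their generators are all but finitely many primes,
together with finitely many composites. Ruzsa \cite{ruzsa} conjectured that no system
containing a non-integer has such gaps. In support of this he proved the following
result \cite[Theorem 1]{ruzsa}, and our aim is to give a simpler proof of it.

\begin{Th}[Ruzsa]\label{main}
Suppose that the primes outside a set of primes $P$ satisfy
\[ \sum_{p\notin P}\frac1p<\infty, \]
and that the real number $\alpha>1$ is not an integer. Then the system generated by
$P\cup\{\alpha\}$ has $\liminf (b_{i+1}-b_i)=0$.
\end{Th}

The only earlier proof we know of is the original one. Ruzsa looks for integers $x,y$
free of the missing primes with $\alpha^kx$ close to $y$, and he uses two separate
sieves. For rational $\alpha$ he takes $k$ large and sifts an arithmetic progression of
pairs $(x,y)$. For irrational $\alpha$ he sifts a two-parameter family of mediants of
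consecutive continued fraction convergents. Each sieve needs a discussion of parity,
lower bounds by Euler products, and the estimate $\pi(x)=o(x)$.

We look for pairs of the same kind, and we keep his ideas of raising a rational
$\alpha$ to a high power and of treating the large primes by a union bound. The change
is to count \emph{all} pairs with $0<y-\alpha^kx\leq\delta$ in the single class
$x\equiv y\equiv1\pmod q$, where $q$ does not depend on $\delta$. A prime $p\mid q$
divides neither coordinate. Any other prime divides each coordinate with frequency
$1/p$, so once the missing primes $p\nmid q$ satisfy $\sum 2/p<1$, some pairs survive.
This one count serves for rational and irrational $\alpha$ alike. Continued fractions,
parity cases, Euler products and estimates for $\pi(x)$ are not needed.

The tools are classical. Fixing a residue class to dispose of the small primes is a
standard device, often called the $W$-trick. The frequencies come from a telescoping sum
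that goes back to the work of Hecke \cite{hecke} and Ostrowski \cite{ostrowski} on
intervals of bounded remainder. In the irrational case the lemma below amounts to the
equidistribution theorem of Bohl, Sierpi\'nski and Weyl. We prove it in full.

The argument does not use that the excluded divisors are primes, or that the differences
are near $0$, so it also gives a stronger statement.

\begin{Th}\label{dense}
Let $E$ be a set of integers greater than $1$ with $\sum_{e\in E}1/e<\infty$, and let $R$
consist of the positive integers with no divisor in $E$. Let $\alpha>1$ be a non-integer
and $I$ a nonempty open interval. Then for some $k\geq1$ the set
\[ \{x\in R:\ y-\alpha^kx\in I\text{ for some }y\in R\} \]
has positive lower density. In particular, in Theorem \ref{main} the differences
$b_i-b_j$ are dense in $\setR$.
\end{Th}

In the opposite direction, Ruzsa constructed several lacunary systems. In the last
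section, which is independent of the others, we shorten his construction of the densest
of them \cite[Theorem 6]{ruzsa}.

\begin{Th}[Ruzsa]\label{example}
For some $c>0$ there is a system with all gaps at least $1$ whose generators are
irrational and number more than $cx/\log x$ up to $x$, for all large $x$.
\end{Th}

\section{Proof of Theorem \ref{main}}

For $\beta,\delta>0$ we shall count pairs of integers $(x,y)$ such that
\begin{equation}\label{strip}
1\leq x\leq N,\qquad 0<y-\beta x\leq\delta .
\end{equation}
All limits are taken as $N\to\infty$, with the other parameters fixed.

\begin{Lem}
Let $m,n\geq1$ and $r,s$ be integers, and put $H=m\beta\setZ+n\setZ$. If $\delta\in H$,
or if $\beta$ is irrational, then \eqref{strip} has $\delta N/(mn)+o(N)$ solutions with
$x\equiv r\pmod m$ and $y\equiv s\pmod n$.
\end{Lem}

\begin{proof}
Suppose that $\delta=hm\beta+ln$ with $h,l\in\setZ$. Let $f(x)$ be the fractional part of
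$(\beta x-s)/n$. For a given $x$ the number of admissible $y$ is
\[ \left\lfloor\frac{\beta x+\delta-s}{n}\right\rfloor
  -\left\lfloor\frac{\beta x-s}{n}\right\rfloor
  =\frac{\delta}{n}+f(x)-f(x+hm). \]
Sum over the $N/m+O(1)$ admissible $x$. All but at most $2|h|$ of the values of $f$
cancel, which leaves $\delta N/(mn)+O(1)$.

If $\beta$ is irrational, then the group $H$ is not cyclic, so it is dense in $\setR$.
As the number of solutions is monotone in $\delta$, it suffices to approximate $\delta$
from both sides by elements of $H$.
\end{proof}

Write $E$ for the complement of $P$ in the primes, and $R$ for the set of positive
integers with no divisor in $E$. Choose a positive integer $q$ such that
$E'=\{p\in E:\gcd(p,q)=1\}$ satisfies
\[ \sigma=\sum_{p\in E'}\frac1p<\frac12 . \]
If $\alpha$ is irrational, put $\beta=\alpha$ and take any $\delta\in(0,1)$. If
$\alpha=u/v$ in lowest terms, so that $v\geq2$, take $q$ to be a multiple of $uv$ as well,
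and put $\beta=\alpha^k$ and $\delta=q/v^k$, with $k$ so large that $\delta<1$. Either way
$\delta$ can be made arbitrarily small. For $x,y\in R$ both $\beta x$ and $y$ belong to
$B$, so it is enough to find infinitely many pairs $x,y\in R$ with
$0<y-\beta x\leq\delta$.

Let $S(N)$ be the number of solutions of \eqref{strip} with $x\equiv y\equiv1\pmod q$.
No element of $E\setminus E'$ divides such an $x$ or $y$. For $p\in E'$, let $S_p(N)$ be
the number of these solutions in which $p\mid x$ or $p\mid y$. The multiples of $p$ that
are $1$ modulo $q$ form one residue class modulo $pq$, so we use the Lemma with
$(m,n)=(q,q)$, $(pq,q)$ and $(q,pq)$. It applies in the rational case too: there $p$ is
coprime to $uv$, and hence each time $H$ is generated by
$\gcd(mu^k,nv^k)/v^k=q/v^k=\delta$. With $\rho=\delta/q^2$ we obtain
\begin{equation}\label{freq}
\lim\frac{S(N)}N=\rho,\qquad \limsup\frac{S_p(N)}N\leq\frac{2\rho}p .
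\end{equation}

To sum over $p$ we need a crude bound that holds for all $N$. Since $\delta<1<\beta$,
either coordinate of a solution of \eqref{strip} determines the other, and
$1\leq y\leq2\beta N$. Counting the multiples of $p$ in each coordinate gives
\begin{equation}\label{crude}
\frac{S_p(N)}N\leq\frac{1+2\beta}p .
\end{equation}
Using \eqref{freq} for $p\leq T$ and \eqref{crude} for $p>T$, we get
\[ \limsup\frac1N\sum_{p\in E'}S_p(N)
   \leq 2\sigma\rho+(1+2\beta)\sum_{p\in E',\ p>T}\frac1p , \]
and the last sum tends to $0$ as $T\to\infty$. Hence the number of solutions of
\eqref{strip} with $x,y\in R$ is at least
\begin{equation}\label{final}
S(N)-\sum_{p\in E'}S_p(N)\geq(1-2\sigma)\rho N-o(N).
\end{equation}
This tends to infinity because $\sigma<1/2$. \qed

\section{Proof of Theorem \ref{dense}}

In the derivation of \eqref{final} the elements of $E$ were only sorted according to
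whether they are coprime to $q$. It is therefore valid for any $E$ as in
Theorem \ref{dense}.

Fix $t\in I$, and choose $q,\beta,\delta$ as before, with $\delta$ so small that
$(t,t+\delta]\subset I$. Replace $\beta x$ by $\beta x+t$ in \eqref{strip} and in the proof
of the Lemma. Discard the finitely many solutions with $y\leq0$; this does not affect
\eqref{freq}. Now $1\leq y\leq(2\beta+|t|)N$, so \eqref{crude} holds with numerator
$1+2\beta+|t|$, and \eqref{final} follows as before. Different solutions have different
$x$, so these $x$ have lower density at least $(1-2\sigma)\rho>0$. \qed

\section{Proof of Theorem \ref{example}}

We use the same ring and the same primes as Ruzsa's quadratic example. In place of his
squares of minimal representations we take numbers with a small conjugate. That such
numbers are well spaced is familiar from the theory of Pisot numbers and model
sets \cite{meyer}.

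Write $\gamma'$ for the conjugate of $\gamma\in\setZ[\sqrt2]$. It is classical that every
prime $p\equiv\pm1\pmod8$ equals $|\gamma\gamma'|$ for some such $\gamma$. Multiplying
$\gamma$ by one of the units $\pm1$, $\pm(1+\sqrt2)$ makes both $\gamma$ and $\gamma'$
positive. Multiplying further by an integer power of the unit $3+2\sqrt2<6$, we get
$g_p\in\setZ[\sqrt2]$ with
\[ g_pg_p'=p,\qquad 1/6<g_p'\leq1 . \]
Thus $p\leq g_p<6p$, and $g_p$ is irrational since $g_p\neq g_p'$. Let $G$ be the set of
these numbers. By the prime number theorem for progressions modulo $8$, at least
$(1/12+o(1))x/\log x$ of them lie below $x$.

Different formal products of the $g_p$ have different norms, so $b_i\neq b_j$ for
$i\neq j$. Hence $(b_i-b_j)(b_i'-b_j')$ is a nonzero integer. All the conjugates $b_i'$
lie in $(0,1]$, so $|b_i'-b_j'|<1$, and therefore $|b_i-b_j|>1$. \qed

\end{document}
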